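# Anomaly-Fixed Neutrino Mass Operator and a Dark-Matter Flavored-QCD Axion in a Warped Extra Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a five-dimensional model with modular $A_4\times U(1)_X$ flavor symmetry in which anomaly cancellation determines how neutrino masses depend on the Peccei–Quinn scale. It builds on Ahn's two-brane model, where a neutrino operator linear in the flavon gives an axion mass of $2.5\times10^{-9}$ eV. We integrate out the bulk fermions exactly at tree level for any warp factor. They have no chiral zero modes, so the mixed gravitational anomaly cancels only for an even flavon power, which is fixed by the charged-fermion powers. For the published flavor fit, domain-wall number one leaves four charge assignments. Kaon data select the two with power 16. With unchanged dimensionless coefficients they give $F_a\simeq1.0\times10^{12}$ GeV, $m_a\simeq5.5\ \mu$eV and ${\rm Br}(K^+\to\pi^+a)\simeq3\times10^{-12}$, and the axion is the dark matter for a misalignment angle of order one. The symmetry $U(1)_X$ is gauged in the bulk, which suppresses its explicit breaking exponentially. We also list the solutions that open up when the charged-lepton powers are varied.

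## I. INTRODUCTION

The Standard Model (SM) does not account for neutrino masses, for the pattern of Yukawa couplings, or for the smallness of strong CP violation. Heavy neutral fermions address the first problem [1], Abelian and modular flavor symmetries the second [2, 3], and the Peccei–Quinn (PQ) symmetry the third [4]. If the flavor and PQ symmetries coincide [5], the measured fermion masses may tell us the mass of the axion.

Ahn [6], extending Ref. [7], realized this idea with SM singlets and doublets on separate 3-branes connected by bulk fermions. The model fits the quark and lepton data. It imposes domain-wall number $N_{\rm DW}=1$ and a vanishing $U(1)_X\times[{\rm gravity}]^2$ anomaly, and infers an axion decay constant $F_a\simeq2\times10^{15}$ GeV from the neutrino masses. That value rests on the choice of one flavon in the neutrino operator. It also overproduces dark matter unless the initial misalignment angle is below about $10^{-2}$.

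We show that the two conditions of Ref. [6] exclude this choice and determine its replacement. The resulting model has the following features.

**(i)** The whole Kaluza–Klein (KK) tower is integrated out in closed form, for any warping and to all orders in the brane couplings. The restriction of Ref. [6] to a nearly flat bulk is removed.

**(ii)** The flavon power $n_\nu$ of the neutrino operator obeys the sum rule (11). Together with the exact solution, this expresses $F_a$ through the top and neutrino masses and one ratio of dimensionless couplings, Eq. (24).

**(iii)** The mass matrices of Ref. [6] are reproduced, so its fit carries over. The fit admits exactly four charge assignments, and two survive kaon decay bounds. Their axion is about 2000 times heavier than that of Ref. [6] and needs no tuned initial condition.

**(iv)** The rate of $K^+\to\pi^+a$ is fixed by the axion mass. For the central values it is a factor of four below the present limit.

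**(v)** $U(1)_X$ is a bulk gauge symmetry, broken explicitly only on a distant third brane. This protects both the axion potential and the proton.

Several ingredients are known. Berenstein and Perkins [8] noted that flavon suppression of the neutrino operator lowers the inferred axion scale. Ahn and Bi [9] used anomaly conditions to constrain a seesaw model with two $U(1)$ factors and right-handed neutrinos. Bulk seesaws were solved in Ref. [10], including geometry-independent cases. The protection of an axion by a bulk gauge field is due to Ref. [11] and is analyzed for warped space in Ref. [12].

Among flavored models with a protected axion, those of Refs. [13, 14] leave $F_a$ as a parameter. The four-dimensional model of Ref. [15] predicts $m_a=3.35\times10^{-8}$ eV, which still needs a misalignment angle of about $0.05$. Our new results are the exact solution of the model of Ref. [6], the sum rule, its solutions, and the axion predictions that follow.

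Section II defines the model and derives the sum rule. Section III obtains the four-dimensional action. Section IV solves the charge conditions and gives the predictions, and Sec. V concludes. We perform no new numerical fit. All numbers follow from the displayed formulas and the cited inputs.

## II. MINIMAL MODEL SET-UP

We consider a supersymmetric theory on an interval, with metric

$$ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad -y_P\le y\le y_L,\qquad\sigma(-y_P)=0. \tag{1}$$

The $SU(2)$ singlets $f^c$ and the flavons $\chi,\tilde\chi$, with $X=+1,-1$, sit at $y=0$. The doublets $Q_i$, $L$ and the $X$-neutral Higgs fields $H_{u,d}$ sit at $y=y_L$. Bulk fermions occupy only $0\le y\le y_L$. Gravity and the gauge fields, including that of $U(1)_X$, extend to a Planck brane at $y=-y_P$. Layered geometries of this kind were studied in Ref. [16].

Let $\Lambda_5$ be the five-dimensional cutoff. We define

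$$\Lambda=\Lambda_5e^{-\sigma(0)},\qquad\Lambda_L=\Lambda_5e^{-\sigma(y_L)},\qquad\langle\chi\rangle=\langle\tilde\chi\rangle=\Delta\Lambda. \tag{2}$$

As in Ref. [6], we take this vacuum, the modulus $\tau$ and the brane positions as given, use canonical kinetic terms, and neglect renormalization-group running. We impose matter parity and add no further $X$-charged chiral fermions.

### A. Flavored bulk fermions

For each $f=u,d,\ell,\nu$ there are three hypermultiplets $(\Phi_f,\Phi_f^c)$ with a common real mass $M(y)$. We absorb a factor $e^{-3\sigma/2}$ into the superfields of Ref. [17]. Suppressing gauge fields and flavor indices, the Kähler potential and superpotential are

$$
\begin{aligned}
K&=\int_0^{y_L}dy\,e^{\sigma}\left(\Phi^\dagger\Phi+\Phi^{c\dagger}\Phi^c\right),\\
W&=\int_0^{y_L}dy\,\Phi^c(\partial_y+M)\Phi+\Phi^c(y_L)\left[J-\Phi(y_L)\right]+W_0[\Phi(0)].
\end{aligned}\tag{3}
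$$

Here $J$ contains the doublets, and $W_0$ contains the singlets and flavons. The boundary terms in the variation of $W$ vanish when

$$\Phi(y_L)=J,\qquad\Phi^c(0)=\frac{\partial W_0}{\partial\Phi(0)}. \tag{4}$$

To count anomalies we go to the symmetric vacuum, where Eq. (4) becomes $\Phi(y_L)=\Phi^c(0)=0$. The profiles $\phi,\phi^c$ of a mode of mass $m$ satisfy

$$(\partial_y+M)\phi=me^\sigma\phi^c,\qquad(-\partial_y+M)\phi^c=me^\sigma\phi. \tag{5}$$

For $m=0$, each profile solves a homogeneous first-order equation and vanishes at one end, so it vanishes everywhere. For $m\ne0$, Eq. (5) pairs each mode of $\Phi$ with a mode of $\Phi^c$ of opposite charge. The bulk fermions therefore contribute nothing to any four-dimensional anomaly, whatever $\sigma$ and $M$ are.

### B. Brane-localized Yukawa superpotential

For an integer $n$, let ${\cal S}_n=(\chi/\Lambda)^n$ if $n\ge0$ and ${\cal S}_n=(\tilde\chi/\Lambda)^{-n}$ if $n<0$. The brane couplings are

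$$
\begin{aligned}
J_{u,d}&=\Lambda_L^{-1/2}\lambda_{u,d}\,QH_{u,d},\qquad J_{\ell,\nu}=\Lambda_L^{-1/2}\lambda_{\ell,\nu}\,LH_{d,u},\\
W_0&=\Lambda^{1/2}\sum_{f=u,d,\ell}f^{cT}R_f\Phi_f+\tfrac12\,{\cal S}_{n_\nu}\Phi_\nu^T\kappa\,\Phi_\nu,\\
R_f&=\rho_f\,{\rm diag}\left({\cal S}_{n_{f_1}},{\cal S}_{n_{f_2}},{\cal S}_{n_{f_3}}\right).
\end{aligned}\tag{6}
$$

The charged fermions have the $A_4$ representations and modular weights of Ref. [6]. In particular $L$ and $D^c=(d^c,s^c,b^c)$ are triplets, and the other SM fermions are singlets. In terms of the modular forms of Appendix A,

$$\lambda_u=\lambda_d=\lambda Y^{(6)}_{\bf1}\,\mathbb 1,\qquad\lambda_\ell=\lambda\begin{pmatrix}Y_1&Y_3&Y_2\\Y_2&Y_1&Y_3\\Y_3&Y_2&Y_1\end{pmatrix},\qquad\lambda_\nu=\lambda\,\mathbb 1, \tag{7}$$

where we choose a common constant $\lambda$. The matrices $\rho_u$ and $\rho_\ell$ are diagonal multiples of $Y^{(6)}_{\bf1}$. Each column of $\rho_d$ combines the two triplets of weight 6.

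We change the neutrino sector in two ways. The power $n_\nu$ is left open, whereas Ref. [6] sets $n_\nu=1$. Also, the triplet $\Phi_\nu$ is given the modular weight of $L$. Then $\lambda_\nu$ is constant and $\kappa$ is the general symmetric matrix of weight 4.

Invariance under $U(1)_X$ requires

$$X_{F_i}+X_{f_i^c}=-n_{f_i},\qquad2X_L=-n_\nu, \tag{8}$$

where $F_i$ is the corresponding doublet. The integer $|n|$ is the degree of the lowest allowed operator. A vertex containing both $\chi$ and $\tilde\chi$ is never the lowest one, because the neutral, weight-zero factor $\chi\tilde\chi$ can be removed from it.

### C. Anomaly cancellation

From Eq. (8), the color and electromagnetic anomaly coefficients are

$$N_C=-\Sigma_u-\Sigma_d,\qquad E=-\tfrac83\Sigma_u-\tfrac23\Sigma_d-2\Sigma_\ell, \tag{9}$$

where $\Sigma_f=\sum_in_{f_i}$. In the gravitational anomaly the flavon fermions cancel, the Higgsinos are neutral, and the bulk fermions drop out by Sec. II A. The quarks contribute $3N_C$. The leptons contribute $6X_L+\sum_iX_{\ell_i^c}=3X_L-\Sigma_\ell$. Hence

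$${\rm Tr}\,X=3N_C-\Sigma_\ell-\tfrac32n_\nu. \tag{10}$$

Following Ref. [6], we require ${\rm Tr}\,X=0$. This gives

$$\boxed{\,n_\nu=2N_C-\tfrac23\left(n_e+n_\mu+n_\tau\right).} \tag{11}$$

Since all powers are integers, $\Sigma_\ell$ must be divisible by three and $n_\nu$ must be even. For $n_\nu=1$, the trace (10) is half an odd integer and cannot vanish.

Reference [6] reaches a different conclusion by adding $3X_{\Phi_\nu^c}$ to the trace, as if $\Phi^c_\nu$ had three unpaired zero modes. Such modes require $\Phi_\nu$ to vanish at both ends. That boundary condition would also remove the Majorana vertex that generates the neutrino masses.

The remaining anomalies cancel by inflow [11, 18]. Let $I_6^{(0)}$ and $I_6^{(L)}$ be the anomaly polynomials localized at $y=0$ and $y=y_L$. We place a Chern–Simons form with exterior derivative $-I_6^{(L)}$ on $[0,y_L]$, and one with exterior derivative $-I_6^{(0)}-I_6^{(L)}$ on $[-y_P,0]$. Their gauge variations cancel the anomalies on both flavor branes.

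The SM itself is anomaly-free, so $I_6^{(0)}+I_6^{(L)}=dA\wedge I_4$, where $A$ is the $U(1)_X$ gauge field and $I_4$ is closed and gauge invariant. The second form can thus be taken as $-A\wedge I_4$. At $y=-y_P$ we require $A_\mu$ and its gauge parameter to vanish, and no variation remains there.

Inflow could also cancel a nonzero ${\rm Tr}\,X$. The condition ${\rm Tr}\,X=0$ is therefore a hypothesis that we retain from Ref. [6]. It states that $I_4$ has no gravitational term.

Finally, we may replace $X$ by $X+B/3$, where $B$ is baryon number. This leaves Eqs. (8)–(11) and the flavor-changing axion couplings unchanged. The original charges can all be chosen as integers, so gauge invariance then permits only $\Delta B\in3\mathbb Z$. This is baryon triality [19], which forbids proton-decay operators on the flavor branes. We adopt the shift and omit it when quoting charges.

## III. LOW ENERGY EFFECTIVE ACTION

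### A. 4D Yukawa Lagrangian

Below the KK masses, the bulk fields are fixed by $\delta W=0$. Corrections to this solution generate only operators with additional superderivatives. The bulk equations are Eq. (5) with $m=0$, now with the boundary data (4). Their solution is

$$\Phi(y)=e^{\int_y^{y_L}M}J,\qquad\Phi^c(y)=e^{\int_0^yM}\frac{\partial W_0}{\partial\Phi(0)}. \tag{12}$$

The geometry enters through two dimensionless numbers, $t$ and ${\cal I}$:

$$t(y)=\exp\int_0^y\left(M+\tfrac12\sigma'\right)dy',\qquad t\equiv t(y_L),\qquad{\cal I}=\Lambda_5\int_0^{y_L}t(y)^2dy. \tag{13}$$

On the solution (12), the first two terms of $W$ vanish and $\Phi_f(0)=\Lambda^{-1/2}t\lambda_fFH$. What remains is

$$W_{\rm eff}=\sum_ff^{cT}Y_f^0FH+\frac{t^2\lambda^2{\cal S}_{n_\nu}}{2\Lambda}(LH_u)^T\kappa\,(LH_u),\qquad Y_f^0=tR_f\lambda_f. \tag{14}$$

Next we insert Eq. (12) into $K$. The terms in $\Phi_f$ and $\Phi_\nu^c$ are quadratic in $FH$ and have dimension six. For the charged fields, $\Phi_f^c(0)=\Lambda^{1/2}R_f^Tf^c$ changes the singlet kinetic matrix to

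$$Z_f=1+{\cal I}R_fR_f^\dagger=1+Y_f^0\Omega_f^{-1}Y_f^{0\dagger},\qquad\Omega_f=\frac{t^2}{\cal I}\lambda_f^\dagger\lambda_f. \tag{15}$$

The physical Yukawa matrix is $Y_f=Z_f^{-1/2}Y_f^0$, and therefore

$$(Y_f^\dagger Y_f)^{-1}=(Y_f^{0\dagger}Y_f^0)^{-1}+\Omega_f^{-1}. \tag{16}$$

Equations (14)–(16) are exact at tree level through dimension five in the SM fields.

They also show why the geometry has to differ from that of Ref. [6]. There $t(y)$ decreases, so ${\cal I}\ge\Lambda_5y_Lt^2$, and Eq. (16) gives

$$y_t<\frac{|\lambda_t|}{\sqrt{\Lambda_5y_L}}, \tag{17}$$

where the subscript $t$ denotes the top entry. A flat two-brane bulk with $\Lambda_5\sim10^{15}$ GeV has $\Lambda_5y_L\sim M_P^2/\Lambda_5^2\sim10^6$. The top mass would then need the nonperturbative value $|\lambda_t|\gtrsim10^3$. In Eq. (1), the Planck mass comes from the region $y<0$, so the flavor branes can be close together.

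We can now eliminate $t$. The top vertex has $|n_t|=1$, so with $v_u=\langle H_u\rangle$,

$$|\rho_t\lambda_t|^2t^2\Delta^2v_u^2=Z_tm_t^2,\qquad Z_t=\left(1-y_t^2/\Omega_t\right)^{-1}.$$

The neutrino mass matrix from Eq. (14) is

$${\cal M}_\nu=\frac{v_u^2}{\langle\chi\rangle}\,\Delta^{|n_\nu|-1}(t\lambda\Delta)^2\kappa. \tag{18}$$

Let $m_3$ be the largest neutrino mass and $\|\kappa\|$ the largest singular value of $\kappa$. Then

$$\langle\chi\rangle=CZ_t\,\frac{m_t^2}{m_3}\,\Delta^{|n_\nu|-1},\qquad C=\frac{|\lambda|^2\,\|\kappa\|}{|\rho_t\lambda_t|^2}. \tag{19}$$

The exponential factor $t$ has canceled. The warp factor and bulk mass survive only in the top normalization $Z_t$.

### B. 4D kinetic term and potential of the axion

Let $\theta_\chi$ be the phase of $\chi$, and set $u=2\langle\chi\rangle$. The gauge-invariant angle

$$\Theta=\theta_\chi-\int_{-y_P}^0A_5\,dy$$

has period $2\pi$. In the gauge $A_5=0$ it equals $\theta_\chi$, so it couples to gluons and photons through the coefficients (9). In particular $N_{\rm DW}=|N_C|$.

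Let $g_5$ be the $U(1)_X$ gauge coupling and ${\cal F}_\mu=\partial_yA_\mu-\partial_\mu A_5$. At two-derivative order the axion does not source ${\cal F}_\mu$ in the region $y>0$. The relevant terms are

$${\cal L}=\frac{u^2}2(D_\mu\theta_\chi)^2+\frac1{2g_5^2}\int_{-y_P}^0dy\,e^{-2\sigma}{\cal F}_\mu^2,\qquad D_\mu\theta_\chi=\partial_\mu\theta_\chi-A_\mu(0). \tag{20}$$

The condition $A_\mu(-y_P)=0$ implies $D_\mu\theta_\chi+\int{\cal F}_\mu\,dy=\partial_\mu\Theta$. Varying $A_\mu$ gives $e^{-2\sigma}{\cal F}_\mu=g_5^2u^2D_\mu\theta_\chi$. Combining the two relations,

$$D_\mu\theta_\chi=\frac{\partial_\mu\Theta}{1+\xi},\qquad{\cal L}=\frac{u^2}{2(1+\xi)}(\partial_\mu\Theta)^2,\qquad\xi=g_5^2u^2\int_{-y_P}^0e^{2\sigma}dy. \tag{21}$$

For $|N_C|=1$ the decay constant is thus $F_a=u/\sqrt{1+\xi}$.

As an example, take anti-de Sitter space with $\sigma'=k=\Lambda_5/20$ and $M_P^2\simeq\Lambda_5^3/k$. For the values $\Delta=0.6$ and $\Lambda=8.6\times10^{11}$ GeV obtained below,

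$$\Lambda_5=5.4\times10^{17}\ {\rm GeV},\qquad ky_P=13.4,\qquad\Lambda_5y_P=267,\qquad\xi\simeq14\,g_5^2\Lambda_5. \tag{22}$$

The largest charges will be about 30, so we choose $g_5\sqrt{\Lambda_5}=1/30$. Then $\xi<0.02$, and we neglect it in numerical values. For $\Lambda_5y_L=10$ and $g_s^2\le0.5$, the bulk gluon loop parameter at the cutoff [20] is $3g_s^2\Lambda_5(y_P+y_L)/24\pi^3<0.6$. In the flat geometry of Ref. [6] it is of order $10^3$.

Apart from gauge instantons, a potential for $\Theta$ requires an $X$-charged state to cross $[-y_P,0]$. None of the fields above does so. A heavy charged state of effective mass $m_*$ contributes with the factor $e^{-(2k+m_*)y_P}$ at tree level, and with its square at one loop [12]. With cutoff-sized sources we estimate

$$\delta V\sim\Lambda_5^2\Lambda^2e^{-m_*y_P}\simeq2\times10^{59}\,e^{-m_*y_P}\ {\rm GeV}^4. \tag{23}$$

This is below $10^{-10}$ times the QCD susceptibility $(75.5\ {\rm MeV})^4$ [21] when $m_*y_P\gtrsim170$, or $m_*\gtrsim0.64\,\Lambda_5$. The PQ solution is therefore protected if the charged states in this region have masses near the cutoff.

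## IV. QUARK AND LEPTON INTERACTIONS WITH QCD AXION

For $N_C=\pm1$, Eqs. (11), (19) and (21) give

$$\boxed{\,F_a=\frac{2CZ_t}{\sqrt{1+\xi}}\;\frac{m_t^2}{m_3}\;\Delta^{\left|2N_C-\frac23(n_e+n_\mu+n_\tau)\right|-1}.} \tag{24}$$

To evaluate it we use the reference fit of Ref. [6], with $\Delta=0.6$, $\tan\beta=3$ and $\tau=0.00068+1.38302\,i$. The total flavon degrees of its vertices, $|f|+1$ in the notation of that paper, are

$$|n_{u,c,t}|=(23,10,1),\qquad|n_{d,s,b}|=(15,12,6),\qquad|n_{e,\mu,\tau}|=(22,13,8). \tag{25}$$

Identifying the constants in $t\lambda\Delta\rho_f$ with the coefficients $\alpha_i$ of Ref. [6] makes $Y_f^0$ equal to its Yukawa matrices. The signs of the $n_i$ do not affect them, because $\langle\chi\rangle=\langle\tilde\chi\rangle$.

The corrections (15) can be kept small. Take $\Lambda_5y_L=10$, $M=-k/2$ and $\lambda=8$. Then $t=1$, ${\cal I}=10$, $\Omega_u=\Omega_d\simeq5.4$ and $\Omega_\ell\gtrsim2.4$. This gives $Z_t\simeq1.26$, which is compensated exactly by raising $\rho_t$ by 12%, since $Y_u$ is diagonal. For all other fermions, $\|Z-1\|<2\times10^{-3}$.

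### A. Quark and flavored-QCD axion

We fix the overall sign of $X$ by $n_u>0$. Equation (25) then allows

$$\Sigma_u\in\{34,32,14,12\},\qquad\Sigma_d\in\{\pm33,\pm21,\pm9,\pm3\}.$$

The condition $N_{\rm DW}=|\Sigma_u+\Sigma_d|=1$ holds only for $(\Sigma_u,\Sigma_d)=(34,-33)$ and $(32,-33)$. Therefore

$$n_{u,c,t}=(23,10,\pm1),\qquad n_{d,s,b}=(-15,-12,-6),\qquad N_C=\mp1. \tag{26}$$

In both cases $X_Q={\rm diag}(9,6,0)$, up to a common shift.

The triplet $D^c$ has a universal charge and $Y_u$ is diagonal. The $s$–$d$ coupling is thus left-handed and fixed by the CKM matrix $V$. Up to an overall sign it is $(\partial_\mu a/F_a)\,k_{ds}\,\bar d_L\gamma^\mu s_L+{\rm h.c.}$, where unitarity gives

$$k_{ds}=(V^\dagger X_QV)_{ds}=3V_{ud}^*V_{us}-6V_{td}^*V_{ts},\qquad|k_{ds}|\simeq0.66. \tag{27}$$

The decay width is [22]

$$\Gamma(K^+\to\pi^+a)=\frac{m_K^3}{64\pi F_a^2}\left(1-\frac{m_\pi^2}{m_K^2}\right)^3f_+(0)^2\,|k_{ds}|^2. \tag{28}$$

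We use $f_+(0)=0.97$, $\Gamma_{K^+}=5.32\times10^{-17}$ GeV, and $m_a=5.7\ \mu{\rm eV}\,(10^{12}\,{\rm GeV}/F_a)$ [21]. The result is

$${\rm Br}(K^+\to\pi^+a)=1.1\times10^{-13}\left(\frac{m_a}{\mu{\rm eV}}\right)^2. \tag{29}$$

This relation does not depend on $C$ or on the lepton sector. For non-negligible $\xi$ it is divided by $(1+\xi)^2$.

The NA62 data of 2016–2024 imply ${\rm Br}<1.4\times10^{-11}$ at 90% CL [23]. Hence

$$F_a>5\times10^{11}\ {\rm GeV},\qquad m_a<11\ \mu{\rm eV}. \tag{30}$$

### B. Charged-lepton and flavored-QCD axion

Equation (25) allows $|\Sigma_\ell|\in\{43,27,17,1\}$. Only 27 is divisible by three, so

$$n_{e,\mu,\tau}=\pm(22,13,-8). \tag{31}$$

Equations (26) and (31) leave four assignments. Their $n_\nu$ and $E/N_C$ follow from Eqs. (11) and (9) and are listed in Table I.

**TABLE I.** All solutions of $N_{\rm DW}=1$ and ${\rm Tr}\,X=0$ for the powers (25), up to $X\to-X$. The last three columns use Eqs. (29) and (34).

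| | $n_t$ | $n_{e,\mu,\tau}$ | $N_C$ | $n_\nu$ | $E/N_C$ | $F_a$ [GeV] | $m_a$ [$\mu$eV] | ${\rm Br}(K^+\to\pi^+a)$ |
|---|---|---|---|---|---|---|---|---|
| I | $+1$ | $(-22,-13,8)$ | $-1$ | $16$ | $44/3$ | $1.0\times10^{12}$ | 5.5 | $3.3\times10^{-12}$ |
| II | $-1$ | $(22,13,-8)$ | $+1$ | $-16$ | $-352/3$ | $1.0\times10^{12}$ | 5.5 | $3.3\times10^{-12}$ |
| III | $+1$ | $(22,13,-8)$ | $-1$ | $-20$ | $368/3$ | $1.3\times10^{11}$ | 42 | $2.0\times10^{-10}$ |
| IV | $-1$ | $(-22,-13,8)$ | $+1$ | $20$ | $-28/3$ | $1.3\times10^{11}$ | 42 | $2.0\times10^{-10}$ |

For example, solution I has the charges

$$
\begin{gathered}
X_Q=(9,6,0),\qquad X_{u^c,c^c,t^c}=(-32,-16,-1),\qquad X_{D^c}=6,\\
X_L=-8,\qquad X_{e^c,\mu^c,\tau^c}=(30,21,0).
\end{gathered}\tag{32}
$$

Direct summation confirms $N_C=30-49+18=-1$ and ${\rm Tr}\,X=90-147+54-48+51=0$.

The photon coupling [21] and the electron coupling are

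$$g_{a\gamma\gamma}=\frac{\alpha_{\rm em}}{2\pi F_a}\left(\frac E{N_C}-1.92\right),\qquad|g_{aee}|\simeq\frac{22\,m_e}{F_a}. \tag{33}$$

Equation (30) gives $|g_{aee}|<2.3\times10^{-14}$, well below the red-giant limit of $4.3\times10^{-13}$ [24]. An off-diagonal lepton charge is at most half the spread of the singlet charges, which is 15. The scale governing $\mu\to ea$ therefore exceeds $2F_a/15>6\times10^{10}$ GeV, above the experimental limit of a few times $10^9$ GeV [25].

### C. Neutrino and flavored-QCD axion

Appendix A shows that $(t\lambda\Delta)^2\kappa$ can be set equal to the dimensionless neutrino matrix of Ref. [6], for any values of its coefficients $\gamma_i$. That paper fits the oscillation data with $\langle\chi\rangle=1.1\times10^{15}$ GeV and $n_\nu=1$. By Eq. (18), the same coefficients give the same ${\cal M}_\nu$ when

$$\langle\chi\rangle=1.1\times10^{15}\ {\rm GeV}\times\Delta^{|n_\nu|-1}. \tag{34}$$

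Its results for the mass ordering, the CP phase and $0\nu\beta\beta$ decay are then unchanged. As a check, $m_t^2/m_3\simeq6\times10^{14}$ GeV, so Eq. (34) corresponds to $CZ_t\simeq2$ in Eq. (19).

For $|n_\nu|=20$ we have $\Delta^{19}=6.1\times10^{-5}$. Solutions III and IV then exceed the kaon limit by a factor of 14. For $|n_\nu|=16$ we have $\Delta^{15}=4.7\times10^{-4}$, and solutions I and II give

$$F_a\simeq1.0\times10^{12}\ {\rm GeV},\qquad m_a\simeq5.5\ \mu{\rm eV},\qquad{\rm Br}(K^+\to\pi^+a)\simeq3\times10^{-12}. \tag{35}$$

Their photon couplings are $|g_{a\gamma\gamma}|=1.4\times10^{-14}$ and $1.3\times10^{-13}\ {\rm GeV}^{-1}$, so a haloscope can distinguish them. The central mass corresponds to 1.3 GHz. It lies just above the range $4.54$–$5.41\ \mu$eV recently scanned by ADMX [26].

Suppose that $U(1)_X$ is broken during inflation, at an inflationary scale low enough to satisfy isocurvature bounds. In a standard thermal history and the harmonic approximation, the relic abundance is [27]

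$$\Omega_ah^2\simeq0.12\;\theta_i^2\left(\frac{F_a}{9\times10^{11}\ {\rm GeV}}\right)^{1.165}. \tag{36}$$

Equation (35) gives the observed dark matter for $\theta_i\simeq0.9$. The scale of Ref. [6] needs $\theta_i\simeq0.01$.

The numbers (35) depend on the fit in two ways.

First, $F_a$ is proportional to $CZ_t$. Like the estimate of Ref. [6], it has an order-one uncertainty from the coefficients and from the neglected running. A reduction by more than a factor of two would violate Eq. (30), and an increase would move $m_a$ into the region that haloscopes already probe. An increase by a factor of four would readmit solutions III and IV. The integer results and Eq. (29) are free of this uncertainty.

Second, the data do not fix the powers (25) uniquely. For the leptons, which control Eq. (11), we can list the alternatives completely. The mass matrix is unchanged under $|n_\ell|\to|n_\ell|+1$ with $\alpha_\ell\to\alpha_\ell/\Delta$. Reference [6] finds $|\alpha_{e,\mu,\tau}|=(0.533,0.966,1.193)$ and allows $0.4375\le|\alpha|\le1.5625$. Staying in that range gives

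$$|n_e|\in\{22,23,24\},\qquad|n_\mu|\in\{12,13\},\qquad|n_\tau|\in\{7,8\}. \tag{37}$$

The four sign patterns then give $|\Sigma_\ell|$ in the ranges 1–5, 16–20, 26–30 and 41–45. The multiples of three are $3,18,27,30,42,45$. Equation (11) reads $|n_\nu|=\frac23|\Sigma_\ell|\pm2$, so

$$|n_\nu|\in\{0,4,10,14,16,18,20,22,26,28,30,32\}. \tag{38}$$

With the normalization (34), the kaon limit removes $|n_\nu|\ge18$. The values $0$, $4$ and $10$ give $F_a>2\times10^{13}$ GeV and require $\theta_i<0.2$. The only other case with an order-one angle is $|n_\nu|=14$, for which $m_a\simeq2.0\ \mu$eV and $\theta_i\simeq0.5$.

## V. CONCLUSION

We have solved the bulk-fermion sector of the two-brane flavored-axion model at tree level for an arbitrary warp factor. Its KK spectrum is vector-like. A vanishing gravitational anomaly therefore excludes a neutrino operator linear in the flavon and fixes the flavon power through Eq. (11). This lets the charged-lepton hierarchy separate the PQ scale from the seesaw scale, as Eq. (24) shows.

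For the published flavor fit and $N_{\rm DW}=1$ there are four charge assignments, and kaon data select the two with $|n_\nu|=16$. The axion mass moves from $2.5$ neV to about $5.5\ \mu$eV, where it gives the dark matter without a tuned initial angle. The warped geometry accommodates the top mass at perturbative coupling, and bulk gauging protects the axion potential.

The sum rule and its integer solutions are exact under the stated field content and anomaly conditions. The absolute scale assumes order-one coefficients, and Eq. (23) is an effective-theory estimate. We have not addressed moduli stabilization or supersymmetry breaking. The sharpest test is Eq. (29): a haloscope signal would fix the rate of $K^+\to\pi^+a$, which for the central values is a factor of four below the present limit.

## Appendix A: The modular forms and the neutrino mass matrix

The weight-2 forms of level 3 are an $A_4$ triplet $(Y_1,Y_2,Y_3)$ obeying $Y_2^2+2Y_1Y_3=0$ [3]. With $q=e^{2\pi i\tau}$,

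$$Y_1=1+12q+\dots,\qquad Y_2=-6q^{1/3}(1+7q+\dots),\qquad Y_3=-18q^{2/3}(1+2q+\dots). \tag{A1}$$

Set $r=Y_2/Y_1$ and $s=Y_3/Y_1$, so that $r^2=-2s$. The weight-6 singlet is $Y^{(6)}_{\bf1}=Y_1^3(1+r^3+s^3-3rs)$. At the reference point, $r\simeq-0.331$, $s\simeq-0.055$ and $Y^{(6)}_{\bf1}\simeq0.915$. The smallest singular value of the circulant matrix in Eq. (7) is $|Y_1+Y_2+Y_3|\simeq0.61$.

The weight-4 forms transform as ${\bf1}\oplus{\bf1}'\oplus{\bf3}$ [3]. The symmetric square of a triplet is ${\bf1}\oplus{\bf1}'\oplus{\bf1}''\oplus{\bf3}$. There are thus three invariants, and

$$(t\lambda\Delta)^2\kappa=Y_1^2\left(\kappa_1B_1+\kappa_2B_2+\kappa_3B_3\right), \tag{A2}$$

where

$$B_1=(1+2rs)\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad B_2=(s^2+2r)\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},$$

$$B_3=\begin{pmatrix}2(1-rs)&s-r^2&r-s^2\\s-r^2&2(s^2-r)&rs-1\\r-s^2&rs-1&2(r^2-s)\end{pmatrix}. \tag{A3}$$

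Reference [6] writes its dimensionless neutrino matrix as $Y_1^2\sum_{i=1}^6\gamma_iG_i$, where $G_i$ denotes the matrix multiplying $\gamma_i$. Comparing entries and using $r^2=-2s$ gives

$$
\begin{gathered}
G_1=B_1,\qquad G_2=0,\qquad G_3=B_2,\qquad G_4=\tfrac13(B_1+B_2+B_3),\\
G_5=\tfrac16(2B_1+2B_2-B_3),\qquad G_6=\tfrac13(2B_1-B_2+B_3).
\end{gathered}\tag{A4}
$$

Every such matrix is therefore reproduced by Eq. (A2) with

$$
\begin{aligned}
\kappa_1&=\gamma_1+\tfrac13(\gamma_4+\gamma_5+2\gamma_6),\\
\kappa_2&=\gamma_3+\tfrac13(\gamma_4+\gamma_5-\gamma_6),\\
\kappa_3&=\tfrac16(2\gamma_4-\gamma_5+2\gamma_6).
\end{aligned}\tag{A5}
$$

The six complex coefficients of that fit reduce to three, each of which is an independent coupling in Eq. (6).
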